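\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathrm D}
\newcommand{\Lb}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{R\varGamma}
\newcommand{\RHom}{R\mathcal Hom}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A direct proof of the microlocal index theorem\\ and the explicit formulas for Lefschetz cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the microlocal index theorem of Matsui-Takeuchi by showing that the Lefschetz cycle and Kashiwara's characteristic class come from one and the same cocycle. This description also gives their explicit formulas for Lefschetz cycles, without specialization to the normal bundle and without the inverse image theorem.
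\end{abstract}

\section{Introduction}

Our purpose is to simplify the proofs of the Lefschetz fixed point formulas of Matsui-Takeuchi \cite{MT}. Let $\phi\colon X\to X$ be an endomorphism of a real analytic manifold, $F$ a bounded $\R$-constructible complex of $\C_X$-modules and $\Phi\colon\phi^{-1}F\to F$ a morphism. When $\supp(F)$ is compact, Kashiwara \cite{K2} decomposed the Lefschetz number as
\begin{equation}
\sum_j(-1)^j\tr\bigl(\Phi;H^j(X;F)\bigr)=\sum_M c(F,\Phi)_M,
\end{equation}
where $M$ runs over the components of the fixed point set. The number $c(F,\Phi)_M$, called the local contribution, is the integral of a characteristic class $C(F,\Phi)_M$. It is defined whenever $\supp(F)\cap M$ is compact.

Suppose that $M$ is smooth along $\supp(F)\cap M$. Write $\phi'_x$ for the endomorphism of $(T_MX)_x$ induced by $\phi$ and $\Ev_x$ for its set of eigenvalues, and suppose that
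\begin{equation}\label{eq:clean}
1\notin\Ev_x
\end{equation}
for $x\in\supp(F)\cap M$. All the classes we consider are supported over $\supp(F)\cap M$, so we may and do replace $M$ by the open set of its smooth points satisfying \eqref{eq:clean}. In this situation \cite{MT} defines a Lagrangian cycle $LC(F,\Phi)_M$ in $T^*M$, the Lefschetz cycle. It generalizes the characteristic cycle of \cite{K1}; a related class for elliptic pairs is due to Guillermou \cite{Gu}. The main theorem of \cite{MT} is the following (we use the numbering of the arXiv version).

\begin{thm}[{\cite[Theorems 1.1 and 5.1]{MT}}]\label{thm:index}
If $\supp(F)\cap M$ is compact, every continuous section $\sigma$ of $T^*M$ satisfies
\begin{equation}
c(F,\Phi)_M=\sharp\bigl([\sigma]\cap LC(F,\Phi)_M\bigr).
\end{equation}
\end{thm}

The proof in \cite{MT} compares the two classes through a diagram of derived functors and then refers to the proof of \cite[Proposition 9.5.1]{KS}. Later Ike \cite{I1} deduced a microlocal fixed point formula from a composition theorem for graph trace kernels. Like \cite{KS} and \cite{MT}, we compare the two classes after enlarging supports, but we do so on cochains. In Section \ref{sec:3} we observe that the microlocalization of a flabby complex is a \emph{subcomplex} of its pull-back to the cotangent bundle. This is a reading of the classical stalk formula for Sato's microlocalization. Both classes are then given by a single cocycle $v(u)$, and Theorem \ref{thm:index} comes down to the identity $\pi\circ\sigma=\id_M$ for the projection $\pi\colon T^*M\to M$ (Section \ref{sec:4}).

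To compute with Theorem \ref{thm:index} one has to know the cycle. This is the long part of \cite{MT}, and it is where the cochain description saves the most. For $x\in M$ set
\begin{equation}
\varphi(x)=\sum_j(-1)^j\tr\bigl(\Phi_x;H^j(F)_x\bigr),\qquad
\varepsilon(x)=\sgn\det(\id-\phi'_x).
\end{equation}

\begin{thm}[{\cite[Theorems 6.4, 6.5 and Corollary 8.6]{MT}}]\label{thm:explicit}
Suppose that each $x\in M$ satisfies one of the following conditions.
\begin{itemize}
\item[\rm(a)] $\Ev_x\cap\R_{\ge1}=\emptyset$.
\item[\rm(b)] Near $x$, the manifold $X$ and the map $\phi$ are complex analytic and $F$ is $\C$-constructible.
\item[\rm(c)] $M$ is non-characteristic for $F$ at $x$.
\end{itemize}
Then $LC(F,\Phi)_M=CC(\varepsilon\varphi)$. If $\supp(F)\cap M$ is compact, $c(F,\Phi)_M$ is the Euler integral $\int_M\varepsilon\varphi$. In the cases {\rm(a)} and {\rm(b)} we have $\varepsilon(x)=1$.
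\end{thm}

The three conditions are open and $M$ may be replaced by any open subset, so the local statements are included. So are \cite[Theorems 3.4, 3.5 and 5.8]{MT}.

In \cite{MT}, the cases (a) and (b) rest on the invariance of Lefschetz cycles under specialization and homotopy, the global Lefschetz formula, and a computation of multiplicities along a stratification. The case (c) rests on an inverse image theorem whose sign is found with hyperfunction currents. Ike-Matsui-Takeuchi \cite{IMT} and Ike \cite{I2}, extending Goresky-MacPherson \cite{GM}, described $LC(F,\Phi)_M$ under \eqref{eq:clean} alone by hyperbolic localization, and this gives another proof of (c). Their approach again goes through specialization, homotopy and multiplicities.

None of these steps is needed here. In Section \ref{sec:5} we enlarge the diagonal to a closed set $Z$ which still meets the graph of $\phi$ only along $M$. If the slices of $Z$ do not distinguish $F$ from the constant complex with stalk $F_x$, the cyclicity of the trace reduces the problem to that constant complex. In Section \ref{sec:6} we write down such a set $Z$ in each case. Enlarging the diagonal in order to make two sheaves isomorphic is an idea from the theory of interleavings, see Petit-Schapira \cite{PS}.

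From \cite{MT} we use only definitions. We do not treat the general direct and inverse image theorems of \cite[Section 8]{MT}, nor the general formula of \cite{IMT}.

\section{Preliminary notions and results}\label{sec:2}

Our notation is that of \cite{KS}. Let $\Delta\subset X\times X$ be the diagonal, $h=(\phi,\id_X)$ and $\Gamma_\phi=h(X)$. Points of $X\times X$ are written $(y,y')$, so that $y=\phi(y')$ on $\Gamma_\phi$, and $p_1,p_2$ are the projections. From now on $M$ is any open subset of the fixed point set $\Delta\cap\Gamma_\phi$ which is a submanifold and satisfies \eqref{eq:clean} everywhere. We put $S=\supp(F)\cap M$.

For constructible $G,G'$ there are natural isomorphisms
\begin{equation}\label{eq:dual}
\begin{gathered}
G\boxtimes\D G'\simeq\RHom(p_2^{-1}G',p_1^!G),\\
\Hom(G',G)\simeq H^0_\Delta(X\times X;G\boxtimes\D G')
\end{gathered}
\end{equation}
(\cite[Propositions 3.4.4 and 3.1.14]{KS}). A morphism $\Psi\colon\phi^{-1}G\to G'$ induces
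\begin{equation}\label{eq:v}
v_\Psi\colon G\boxtimes\D G'\longrightarrow h_*(\phi^{-1}G\otimes\D G')\overset{\Psi}{\longrightarrow}h_*(G'\otimes\D G')\longrightarrow h_*\omega_X.
\end{equation}
Set $K=F\boxtimes\D F$. By \eqref{eq:dual}, $\id_F$ is a cohomology class of $K$ supported in $\supp(F)\subset\Delta$.

\begin{dfn}[\cite{K2}]
The class $C(F,\Phi)_M\in H^0_S(M;\omega_M)$ is the restriction of $v_\Phi(\id_F)$ to $M$, via $\RG_\Delta(h_*\omega_X)|_M\simeq\omega_M$. For compact $S$ we set $c(F,\Phi)_M=\int_MC(F,\Phi)_M$.
\end{dfn}

Identify $T^*_\Delta(X\times X)$ with $T^*X$ by the first projection. Let $\pi_X\colon T^*X\to X$ be the bundle map and $\mu$ the microlocalization along $\Delta$. For $p=(x;\xi)\in T^*X$, call a closed set $Z\subset X\times X$ \emph{$p$-positive} if, in local coordinates and for some $\eta>0$,
\begin{equation}\label{eq:pos}
\langle\xi,y-y'\rangle\ge\eta|y-y'|\qquad\text{for all $(y,y')\in Z$ near $(x,x)$}.
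\end{equation}
Equivalently, $\xi>0$ on $C_\Delta(Z)_x\setminus\{0\}$, where $C_\Delta(Z)$ is the normal cone. This is an open condition on $p$.

We need two facts about $\mu$. First, by \cite[Theorem 4.3.2]{KS}, for any bounded complex $K'$ on $X\times X$ and any convex open cone $V\subset T^*X$,
\begin{align}
H^j(V;\mu K')&\simeq\varinjlim_{U,Z}H^j_{Z\cap U}(U;K'),\label{eq:sec}\\
H^j(\mu K')_p&\simeq\varinjlim_{Z\ p\text{-positive}}H^j_Z(K')_{(x,x)}.\label{eq:stalk}
\end{align}
In \eqref{eq:sec}, $U$ is open with $U\cap\Delta=\pi_X(V)$, and $Z$ is closed with normal cone in the polar of $V$. The case $V=T^*X$ reads
\begin{equation}\label{eq:sato}
H^j(T^*X;\mu K')\simeq H^j_\Delta(X\times X;K').
\end{equation}
Second, $\supp(\mu K')\subset\MS(K')$ and $\MS(G\boxtimes G')\subset\MS(G)\times\MS(G')$ (\cite[Corollary 5.4.10 and Proposition 5.4.1]{KS}). In particular $\supp(\mu K)\subset\MS(F)$.

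\section{Cochain description of Lefschetz cycles}\label{sec:3}

For a sheaf $I$ on $X\times X$, let
\begin{equation}
I^+\subset\pi_X^{-1}(I|_\Delta)
\end{equation}
be the subsheaf whose stalk at $p=(x;\xi)$ consists of the germs in $I_{(x,x)}$ with $p$-positive support. We apply this operation to complexes term by term. A section $u$ of $I$ supported in $\Delta$ pulls back to a section $\pi_X^*u$ of $I^+$.

\begin{lem}\label{lem:model}
For a bounded complex $I$ of flabby sheaves, there is a natural isomorphism $I^+\simeq\mu I$. Under \eqref{eq:sato}, the class of a $0$-cocycle $u$ supported in $\Delta$ corresponds to that of $\pi_X^*u$.
\end{lem}

\begin{proof}
For a single sheaf, \eqref{eq:sec} and \eqref{eq:stalk} with $j=0$ say that $H^0(\mu I)=I^+$. The functor $\mu$ is a composite of inverse images and right derived functors of left exact functors. Hence $I\mapsto I^+$ is the composite of the underived functors, and there is a natural morphism $I^+\to\mu I$ for every bounded complex $I$. For a single flabby sheaf it is an isomorphism, because \eqref{eq:stalk} vanishes for $j\ne0$. Induction on the length of $I$ gives the first assertion. The second follows from naturality with respect to $u\colon\C_\Delta\to I$.
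\end{proof}

Choose bounded injective resolutions $I$ of $K$ and $J$ of $h_*\omega_X$, the terms of $J$ being supported in $\Gamma_\phi$. Represent $\id_F$ by a cocycle $u\in\varGamma(X\times X;I^0)$ supported in $\supp(F)\subset\Delta$, and $v_\Phi$ by a chain map $v\colon I\to J$. The complex
\begin{equation}
W=\varGamma_\Delta(J)|_M
\end{equation}
represents $\omega_M$, and by definition
\begin{equation}\label{eq:C}
C(F,\Phi)_M=[\,v(u)|_M\,]\in H^0_S(M;W).
\end{equation}

Let $\Lb$ be the part of $T^*_{\Gamma_\phi}(X\times X)\cap T^*_\Delta(X\times X)$ over $M$, and $\pi\colon\Lb\to M$ the projection. The fiber $\Lb_x\subset T_x^*X$ is the annihilator of $N_x=\operatorname{Im}(d\phi_x-\id)$. The map $d\phi_x-\id$ vanishes on $T_xM$ and is invertible on $T_xX/T_xM$. Thus $T_xX=T_xM\oplus N_x$, and restriction of covectors identifies $\Lb$ with $T^*M$.

The geometric observation behind \cite[Lemma 4.5]{MT} now becomes an equality of complexes.

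\begin{lem}\label{lem:J}
We have $J^+|_\Lb=\pi^{-1}W$ inside $\pi^{-1}(J|_M)$.
\end{lem}

\begin{proof}
Let $p=(x;\xi)\in\Lb$, and take coordinates $y'=(a',b')$ with $M=\{b'=0\}$. Then $\phi(y')-y'=B(y')b'$ for a continuous matrix $B$ such that $B(x)$ is injective with image $N_x$. As $y'\to x$ we therefore have
\[
|\phi(y')-y'|\ge c|b'|,\qquad\langle\xi,\phi(y')-y'\rangle=o(|b'|)
\]
with $c>0$. So a closed subset of $\Gamma_\phi$ is $p$-positive if and only if it is contained in $\Delta$ near $(x,x)$.
\end{proof}

By the two lemmas, $\RG_\Delta(h_*\omega_X)\to h_*\omega_X$ induces an isomorphism $\pi^{-1}\omega_M\simeq\mu(h_*\omega_X)|_\Lb$. Put $\Lambda=\MS(F)\cap\Lb$.

\begin{dfn}[\cite{MT}]
The Lefschetz cycle $LC(F,\Phi)_M$ is the image of $\id_F$ under
\[
\Hom(F,F)\simeq H^0_{\MS(F)}(T^*X;\mu K)\overset{v_\Phi}{\longrightarrow}H^0_\Lambda(\Lb;\mu(h_*\omega_X)|_\Lb)\simeq H^0_\Lambda(\Lb;\pi^{-1}\omega_M).
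\]
\end{dfn}

In terms of cochains, the complex $I^+|_\Lb$ is acyclic outside $\Lambda$, and $LC(F,\Phi)_M$ is the image of $[\pi^*u]$ under
\begin{equation}\label{eq:LC}
H^0(\Lb;I^+|_\Lb)=H^0_\Lambda(\Lb;I^+|_\Lb)\overset{v}{\longrightarrow}H^0_\Lambda(\Lb;\pi^{-1}W).
\end{equation}

\section{Microlocal index formula for local contributions}\label{sec:4}

Let $\sigma$ be a continuous section of $\pi$. Recall that $[\sigma]\in H^0_{\sigma(M)}(\Lb;\pi^!\C_M)$ is the morphism $\sigma_*\C_M\to\pi^!\C_M$ adjoint to the identity of $R\pi_!\sigma_*\C_M=\C_M$. For $\lambda\in H^0_\Lambda(\Lb;\pi^{-1}\omega_M)$, the class $[\sigma]\cap\lambda$ is the product $[\sigma]\otimes\lambda$, with values in $\pi^!\C_M\otimes\pi^{-1}\omega_M\simeq\omega_\Lb$. The symbol $\sharp$ denotes its integral.

\begin{lem}\label{lem:pull}
If $\sigma^{-1}(\Lambda)$ is compact, then $\sharp([\sigma]\cap\lambda)=\int_M\sigma^*\lambda$, where $\sigma^*\lambda\in H^0_{\sigma^{-1}(\Lambda)}(M;\omega_M)$ is the ordinary pull-back.
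\end{lem}

\begin{proof}
View $\lambda$ as a morphism $\C_\Lambda\to\pi^{-1}\omega_M$. Then $[\sigma]\otimes\lambda$ is the composite
\[
\sigma_*\C_{\sigma^{-1}(\Lambda)}\xrightarrow{\ \id\otimes\lambda\ }\sigma_*\omega_M\xrightarrow{\ [\sigma]\otimes\id\ }\pi^!\omega_M=\omega_\Lb.
\]
The first arrow is $\sigma_*(\sigma^*\lambda)$. By the projection formula the second is adjoint to the identity of $\omega_M$, so it preserves integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Pull back \eqref{eq:LC} by $\sigma$ and enlarge the support from $\sigma^{-1}(\Lambda)$ to $S$. Since $\sigma^*\pi^*u=u|_M$, the class $\sigma^*LC(F,\Phi)_M$ becomes the image of $[u|_M]$ under
\[
H^0(M;\sigma^{-1}I^+)=H^0_S(M;\sigma^{-1}I^+)\overset{v}{\longrightarrow}H^0_S(M;W).
\]
The cocycle $u|_M$ is itself supported in $S$. So this image is $[v(u)|_M]$, which is $C(F,\Phi)_M$ by \eqref{eq:C}. Now integrate and use Lemma \ref{lem:pull}.
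\end{proof}

\section{Thick diagonals and local traces}\label{sec:5}

We turn to Theorem \ref{thm:explicit}, for which we use three more results of \cite{KS}.
\begin{itemize}
\item[(I)] The micro-support of an $\R$-constructible complex is closed, conic and subanalytic, and the canonical $1$-form vanishes on its subanalytic subsets. For a $\C$-constructible complex it is also $\C^\times$-conic (\cite[Section 8.2, Theorems 8.4.2 and 8.5.5]{KS}).
\item[(II)] Let $q$ be a real $C^1$ function with $\{q\le t_1\}$ compact, and let $t_0\le t_1$. If $dq\notin\MS(G)$ on $\{t_0<q\le t_1\}$, then $\RG(\{q\le t_1\};G)\to\RG(\{q\le t_0\};G)$ is an isomorphism (the microlocal Morse lemma, \cite[Corollary 5.4.19]{KS}).
\item[(III)] The map $CC$ is an isomorphism from $\C$-valued constructible functions on $M$ to Lagrangian cycles in $T^*M$. If $a$ is a coordinate system centered at $x$, then $\theta(x)$ is the local intersection number at $(x;0)$ of the section $d(|a|^2/2)$ with $CC(\theta)$. If $\theta$ has compact support, then $\sharp([\sigma]\cap CC(\theta))=\int_M\theta$ for every continuous section $\sigma$ (\cite[Theorem 9.7.11 and Corollary 9.5.2]{KS}).
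\end{itemize}

The canonical $1$-form of $T^*X$ restricts on $\Lb$ to that of $T^*M$. So $\Lambda$ is isotropic by (I), and $LC(F,\Phi)_M$ is a Lagrangian cycle. By (III) it equals $CC(\theta_F)$ for a unique constructible function $\theta_F$. We have to show that $\theta_F(x)=\varepsilon(x)\varphi(x)$.

Fix $x\in M$ and take analytic coordinates $y=(a,b)\in\R^n$ centered at $x$ with $M=\{b=0\}$. The space $N_{(a,0)}$ is a graph $\{(T(a)w,w)\}$. Replacing $a$ by $a-T(a)b$, we may assume that $T=0$. With $A=\phi'_x$ we then have
\begin{equation}\label{eq:normal}
\phi(a,b)=\bigl(a+O(|b|^2),\ Ab+O(|y||b|)\bigr).
\end{equation}
The section $\sigma=d(|a|^2/2)$ of $T^*M\simeq\Lb$ is now given by $\sigma(y)=(y;y)$ for $y\in M$. In the case (b), the manifold $M$ is complex because its tangent spaces $\ker(d\phi-\id)$ are, and we take holomorphic coordinates. Everything below takes place near $x=0$.

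The following estimate is a standard consequence of curve selection.

\begin{lem}\label{lem:radial}
Let $G$ be $\R$-constructible and $\eta>0$. Then $|\langle\xi,y\rangle|\le\eta|\xi||y|$ for all $(y;\xi)\in\MS(G)$ with $y$ small.
\end{lem}

\begin{proof}
Otherwise there is an analytic curve $(y(t);\xi(t))$ with $y(0)=0$ and $|\xi(t)|=1$ which, for $t>0$, lies in $\MS(G)$ and violates the inequality. Write $y(t)=t^kw+O(t^{k+1})$ with $w\ne0$. Then $|\langle\xi(0),w\rangle|\ge\eta|w|$. But $\langle\xi(t),\dot y(t)\rangle=0$ by (I), whence $\langle\xi(0),w\rangle=0$.
\end{proof}

\begin{dfn}
A \emph{thick diagonal} is a closed set $Z\subset\R^n\times\R^n$ containing $\Delta$ with the following properties.
\begin{itemize}
\item[(Z1)] $|y'|\le C|y|$ on $Z$ for some constant $C$.
\item[(Z2)] Near each point $(y,y)$ with $y\in M\setminus\{0\}$, we have $Z=\{g\ge0\}$ for a $C^1$ function $g$ with $g(y,y)=0$ and $dg(y,y)=(2y,-2y)$.
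\item[(Z3)] $Z\cap\Gamma_\phi=M$ near $(0,0)$.
\end{itemize}
Its slices are the compact sets $Z_y=\{y'\mid(y,y')\in Z\}$.
\end{dfn}

Fix a thick diagonal $Z$. For germs of constructible complexes $G,G'$ at $0$, set
\begin{equation}
\Hom_Z(G',G)=H^0_Z(G\boxtimes\D G')_{(0,0)}.
\end{equation}
This is a cohomological functor in each variable, and we write the action of ordinary morphisms on it as composition. By \eqref{eq:dual}, an ordinary morphism $G'\to G$ defines an element of $\Hom_Z(G',G)$, compatibly with composition.

The complex $P=\RG_Z(G\boxtimes\D G')|_M$ is supported at $0$. Indeed, for small $y\in M\setminus\{0\}$ Lemma \ref{lem:radial} gives $(y;y)\notin\MS(G)$. Hence $dg(y,y)\notin\MS(G\boxtimes\D G')$, and $P_y=0$ by the definition of the micro-support. Also $\RG_Z(h_*\omega_X)|_M=\omega_M$ by (Z3). Thus each $\Psi\colon\phi^{-1}G\to G'$ defines a linear form
\begin{equation}
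\tau_\Psi\colon\Hom_Z(G',G)=H^0_{\{0\}}(M;P)\overset{v_\Psi}{\longrightarrow}H^0_{\{0\}}(M;\omega_M)=\C.
\end{equation}
The naturality of \eqref{eq:v} in $G$ and $G'$ gives, for an ordinary morphism $f$ and whenever the two sides are defined,
\begin{equation}\label{eq:cyc}
\tau_\Psi(f\circ w)=\tau_{\Psi\circ\phi^{-1}f}(w),\qquad\tau_\Psi(w\circ f)=\tau_{f\circ\Psi}(w).
\end{equation}

\begin{prp}\label{prp:tau}
For every thick diagonal we have $\theta_F(0)=\tau_\Phi(\id_F)$.
\end{prp}

\begin{proof}
We claim that $\sigma^{-1}I^+\subset\varGamma_Z(I)|_M$ as subcomplexes of $I|_M$. A $\sigma(0)$-positive set lies in $\Delta\subset Z$ near $(0,0)$. Let $y\in M\setminus\{0\}$. For $(z,z')$ near $(y,y)$ we have $g(z,z)\ge0$, so
\[
g(z,z')\ge g(z,z')-g(z,z)=2\langle y,z-z'\rangle+o(|z-z'|).
\]
By \eqref{eq:pos}, a $\sigma(y)$-positive set therefore lies in $Z$ near $(y,y)$. This proves the claim.

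Both subcomplexes are acyclic outside $0$, the first because $\sigma(y)\notin\MS(F)$ for $y\ne0$. Both contain the cocycle $u|_M$, and $v$ maps both into $W$. So they give the same image of $[u|_M]$ in $H^0_{\{0\}}(M;W)=\C$. Computed with the first, this image is $\theta_F(0)$, by \eqref{eq:LC}, Lemma \ref{lem:pull} and (III). Computed with the second, it is $\tau_\Phi(\id_F)$.
\end{proof}

Let $E$ be the constant complex with stalk $F_0$, and $\Phi_0\colon\phi^{-1}E=E\to E$ the morphism given by the stalk of $\Phi$. Germs of morphisms $E\to F$ correspond bijectively to morphisms of stalks at $0$. So there is $\iota\colon E\to F$ inducing the identity at $0$, and
\begin{equation}\label{eq:iota}
\Phi\circ\phi^{-1}\iota=\iota\circ\Phi_0.
\end{equation}
The cone $F'$ of $\iota$ satisfies $F'_0=0$ and $\MS(F')\subset\MS(F)\cup T^*_XX$. We say that $Z$ is \emph{adapted to $F$} if $\RG(Z_y;F')=0$ for all small $y$. Write $\theta_\C$ for the function $\theta_F$ of the pair $(\C_X,\id)$.

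\begin{prp}\label{prp:reduce}
If some thick diagonal is adapted to $F$, then $\theta_F(0)=\varphi(0)\,\theta_\C(0)$.
\end{prp}

\begin{proof}
By (Z1), $p_1$ is proper on $Z$ and $Z_0=\{0\}$. So \eqref{eq:dual} and Verdier duality give, for any $G$,
\[
\RG_Z(G\boxtimes\D F')_{(0,0)}\simeq\RHom\bigl(Rp_{1!}((p_2^{-1}F')_Z),G\bigr)_0.
\]
This vanishes, since the stalks of $Rp_{1!}((p_2^{-1}F')_Z)$ are the complexes $\RG(Z_y;F')$. Hence composition with $\iota$ is a bijection $\Hom_Z(F,G)\to\Hom_Z(E,G)$.

Taking $G=E$, we find $w\in\Hom_Z(F,E)$ with $w\circ\iota=\id_E$. Taking $G=F$, we deduce $\iota\circ w=\id_F$ from $\iota\circ w\circ\iota=\iota$. By Proposition \ref{prp:tau}, \eqref{eq:cyc} and \eqref{eq:iota},
\[
\theta_F(0)=\tau_\Phi(\iota\circ w)=\tau_{\iota\circ\Phi_0}(w)=\tau_{\Phi_0}(w\circ\iota)=\tau_{\Phi_0}(\id_E).
\]
Finally $E\boxtimes\D E=(F_0\otimes F_0^*)\otimes(\C_X\boxtimes\omega_X)$, and both $\id_E$ and $v_{\Phi_0}$ split accordingly. The first factor contributes the alternating trace $\varphi(0)$. The second contributes $\theta_\C(0)$, by Proposition \ref{prp:tau} for $\C_X$.
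\end{proof}

\section{Explicit description of Lefschetz cycles}\label{sec:6}

It remains to construct adapted thick diagonals and to compute $\theta_\C(0)$. We write $y=(a,b)$ and $y'=(a',b')$. By \eqref{eq:normal}, on $\Gamma_\phi$ near $(0,0)$ we have
\begin{equation}\label{eq:graph}
|a|^2-|a'|^2=O(|b'|^2),\qquad b=Ab'+O(|y'||b'|).
\end{equation}
Below, $R$ is a large parameter, and $c,C$ denote positive constants independent of $R$.

\subsection{The cases (a) and (b)}

Choose $\zeta=1+i\kappa$, $\kappa\in\R$, so that $A-t^\zeta$ is invertible for all real $t\ge1$. In the case (a) take $\kappa=0$. In the case (b), each eigenvalue of $A$ is different from $1$ and so excludes at most countably many $\kappa$. The use of complex scalars to avoid the eigenvalues is modeled on \cite[Corollary 9.6.16]{KS}.

For $y\ne0$ let $\hat y$ be the unit vector $|y|^{-\zeta}y$. For a unit vector $e$ put
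\[
q_e(y')=|y'|^2\bigl(1+R|\hat y'-e|^2\bigr),\qquad q_e(0)=0,
\]
and define
\begin{equation}\label{eq:Z1}
Z=\{(y,y')\mid y\ne0,\ q_{\hat y}(y')\le|y|^2\}\cup\{(0,0)\}.
\end{equation}
The slice $Z_y$ is a thin region around the segment, or the spiral, from $0$ to $y$.

\begin{lem}\label{lem:ab}
In the cases {\rm(a)} and {\rm(b)}, for large $R$ the set \eqref{eq:Z1} is a thick diagonal adapted to $F$.
\end{lem}

\begin{proof}
We have $|y'|\le|y|$ on $Z$, so $Z$ is closed and satisfies (Z1). It contains $\Delta$ and satisfies (Z2) with $g=|y|^2-q_{\hat y}(y')$, because $|\hat y'-\hat y|^2$ vanishes to second order on $\Delta$.

For (Z3), let $(y,y')\in Z\cap\Gamma_\phi$ with $y'\ne0$ small, and put $t=|y|/|y'|\in[1,C]$. By \eqref{eq:graph},
\[
R|y'|^2|\hat y-\hat y'|^2\le|y|^2-|y'|^2\le C|b'|^2.
\]
Since $y-t^\zeta y'=|y|^\zeta(\hat y-\hat y')$, it follows that $|y-t^\zeta y'|\le CR^{-1/2}|b'|$. Taking second components, we get
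\[
c|b'|\le|(A-t^\zeta)b'|\le C(R^{-1/2}+|y'|)\,|b'|.
\]
For $R$ large and $y'$ small this forces $b'=0$.

Fix such an $R$. From $q_e(t^\zeta y')=t^2q_e(y')$ for $t>0$, we see that $q_e$ is $C^1$ and that
\[
|dq_e(y')|\le C_R|y'|,\qquad\langle dq_e(y'),\zeta y'\rangle=2q_e(y')\ge2|y'|^2,
\]
with $C_R$ independent of $e$. On the other hand $\langle\xi,\zeta y'\rangle=o(|\xi||y'|)$ on $\MS(F)$, by Lemma \ref{lem:radial} and, in the case (b), the $\C^\times$-conicity of $\MS(F)$. Thus $dq_e\notin\MS(F')$ on a punctured neighborhood of $0$ independent of $e$. By (II) we obtain $\RG(Z_y;F')\simeq F'_0=0$ for small $y$.
\end{proof}

\subsection{The case (c) and the sign}

For $L\ge1$ and $R\ge L^2$, put $q_b(y')=|a'|^2+R|b'-b|^2$ and
\begin{equation}\label{eq:Z2}
Z=\{(y,y')\mid q_b(y')\le|a|^2+9L^2|b|^2\}.
\end{equation}
Here the slices are flat ellipsoids parallel to $M$.

\begin{lem}\label{lem:c}
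For any $L$ and large $R$, the set \eqref{eq:Z2} is a thick diagonal. In the case {\rm(c)} it is adapted to $F$ if $L$ is large.
\end{lem}

\begin{proof}
Clearly $Z$ contains $\Delta$ and satisfies (Z1) and (Z2). As $A-\id$ is invertible, \eqref{eq:graph} gives $Rc|b'|^2\le C|b'|^2$ on $Z\cap\Gamma_\phi$ near $(0,0)$. This proves (Z3) for large $R$.

In the case (c), choose $L$ so that $|\beta|\le L|\alpha|$ for all $(y';\alpha,\beta)\in\MS(F)$ with $y'$ small. We claim that, on a neighborhood of $0$ independent of $b$,
\begin{equation}\label{eq:claim}
q_b(y')>9L^2|b|^2\quad\Longrightarrow\quad dq_b(y')\notin\MS(F').
\end{equation}
Suppose that the inequality holds and that the nonzero covector $\xi=\frac12dq_b=(a',R(b'-b))$ lies in $\MS(F)$. Then $R|b'-b|\le L|a'|$. So $q_b(y')\le2|a'|^2$, and hence $L|b|\le|a'|/2$. It follows that $|\xi|\le2L|a'|$, that $|y'|\le3|a'|$, and that
\[
\langle\xi,y'\rangle=q_b(y')+R\langle b'-b,b\rangle\ge|a'|^2-L|a'||b|\ge\tfrac12|a'|^2>0.
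\]
Thus $\langle\xi,y'\rangle\ge|\xi||y'|/(12L)>0$, which contradicts Lemma \ref{lem:radial} for small $y'$. This proves \eqref{eq:claim}.

Put $Q_b(r)=\{q_b\le r^2\}$ and $\rho=\sqrt R\,|b|$. We have $Z_y=Q_b(r)$ with $r\ge3L|b|$, and the triangle inequality gives
\[
Q_b(r)\subset Q_0(r+\rho)\subset Q_b(r+2\rho).
\]
Let $y$ be small. By \eqref{eq:claim} and (II), the restriction of $\RG(\,\cdot\,;F')$ from the third set to the first is an isomorphism. It factors through $\RG(Q_0(r+\rho);F')$, which is $F'_0=0$ by \eqref{eq:claim} and (II) for $b=0$. Hence $\RG(Z_y;F')=0$.
\end{proof}

The sign is an ordinary fixed point index (cf.\ Dold \cite{Do}).

\begin{lem}\label{lem:sign}
Under \eqref{eq:clean} alone, $\theta_\C(0)=\sgn\det(\id-A)$.
\end{lem}

\begin{proof}
We apply Proposition \ref{prp:tau} to $\C_X$ and the thick diagonal \eqref{eq:Z2}. Orient $\R^n$, and let $o\in H^n_{\{0\}}(\R^n;\C)$ be the class of integral $1$. For $0\le s\le1$ put
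\[
\ell_s(y,y')=(a'-sa,\ b'-b).
\]
Under \eqref{eq:dual}, $\id_{\C_X}$ is the class supported in $\Delta$ whose integral along the fibers of $p_1$ is $1$, that is, $\ell_1^*o$. Since $\ell_s^{-1}(0)\subset Z$ for all $s$, we have $\ell_1^*o=\ell_0^*o$ in cohomology with supports in $Z$. The class $\ell_0^*o$ is supported in $\ell_0^{-1}(0)$, which locally meets $\Gamma_\phi$ only at $(0,0)$, and $v_{\id}$ is the restriction to $\Gamma_\phi$. Therefore $\theta_\C(0)=\int(\ell_0\circ h)^*o$ is the local degree of $\ell_0\circ h$ at $0$. The differential of this map at $0$ is $\id\oplus(\id-A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Lemmas \ref{lem:ab} and \ref{lem:c}, there is an adapted thick diagonal at every $x\in M$. Proposition \ref{prp:reduce} and Lemma \ref{lem:sign} give $\theta_F=\varepsilon\varphi$, that is, $LC(F,\Phi)_M=CC(\varepsilon\varphi)$. The formula for $c(F,\Phi)_M$ follows from Theorem \ref{thm:index} and (III). In the case (a), $\det(\id-sA)\ne0$ for $0\le s\le1$. In the case (b), $\id-A$ is $\C$-linear. So $\varepsilon(x)=1$ in both cases.
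\end{proof}

\end{document}
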